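\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{times}
\newenvironment{sciabstract}{\begin{quote}\bf}{\end{quote}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\renewcommand{\refname}{References and Notes}

\title{Exact Bounds on the Metal-Insulator Transition in Two-Dimensional Electron Systems with Many Valleys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{sciabstract}
The scaling theory of the two-dimensional metal-insulator transition rests on a two-loop calculation for infinitely many valleys. It predicts a density of states and a spin susceptibility that diverge at the transition and are finite in the insulator. We treat the same limit without a loop expansion. For any disorder and any strength of the repulsion, we prove that at finite compressibility the resistance cannot grow faster than the density of states, up to logarithms. The zero-field spin susceptibility obeys a similar bound. Both quantities must therefore diverge at or before any transition to an insulator. The divergence persists in the insulating phase, which rules out the Anderson-like state predicted at two loops. We do not prove that the transition exists.
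\end{sciabstract}

Dilute two-dimensional (2D) electron systems change from metallic to insulating behavior as their density is lowered~\cite{krav94}, although free electrons in 2D are expected to be localized~\cite{gang4}. In silicon inversion layers the spin susceptibility rises steeply near this metal-insulator transition (MIT). Three decades of experiments are reviewed in Ref.~\cite{review}. They raise the question of whether the anomalies in transport and in thermodynamics are necessarily connected.

The renormalization group describes the disordered electron liquid by a resistance, a set of interaction amplitudes, and a factor $z$ that renormalizes the density of states~\cite{fink,cclm}. Punnoose and Finkel'stein~\cite{PF} carried it to two loops for $N=2n_v\to\infty$ flavors, where $n_v$ is the number of valleys. They found a quantum critical point (QCP) at a resistance per valley $t_c\approx0.3$. There $z$ and the spin susceptibility $\chi$ grow as $T^{-\zeta}$, with $\zeta\approx0.27$. On the insulating side they found that $t$ diverges while $z$ stays finite, and concluded that this phase resembles an Anderson insulator. The predicted flow has been compared with experiment~\cite{anissimova}, and the two-loop equation for $z$ has been obtained at finite $N$ for broken time reversal~\cite{burm16}. However, no parameter makes $t_c$ small, and the insulator lies outside the range of any loop expansion~\cite{burm19}. To our knowledge these conclusions have not been tested by an exact calculation.

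We show that for $N\to\infty$ the connection between resistance and thermodynamics follows from two inequalities, valid in every sample and at every temperature. The mechanism is the pinning of localized levels to the Fermi energy by their own charging energy. It is closely related to the formation of local moments near the MIT~\cite{moments} and to the pinning found in dynamical mean-field theory~\cite{pinning}, both of which were obtained within approximations. The closest rigorous results that we know of prove localization in Hartree-Fock theory, either with a gap at the Fermi level~\cite{ducatez} or at fixed $T>0$ with a sufficiently weak interaction~\cite{matos}. They do not cover a compressible system as $T\to0$.

Consider a periodic square lattice of $V=L^2$ sites, with
\begin{equation}
\mathcal H=\sum_{a=1}^N\sum_{x,y}h_{xy}c^\dagger_{xa}c_{ya}+\frac1{2N}\sum_{x,y}U_{xy}\hat n_x\hat n_y,\qquad \hat n_x=\sum_a c^\dagger_{xa}c_{xa}.
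\end{equation}
The Hermitian matrix $h$ is arbitrary. It contains the hopping, the impurity potential and any magnetic flux, so the Cooper channel may be present or absent. The interaction is real, symmetric and translation invariant, and its Fourier transform is bounded below by a constant $U_0>0$. Both Hubbard and Coulomb repulsion are allowed. At a given density the uniform Fourier component only shifts the chemical potential $\mu$. We set it equal to $U_0$, which in the Coulomb case removes the macroscopic charging energy. The scattering amplitudes of this model are of order $1/N$ and the resistance per valley is finite, which is the scaling of Ref.~\cite{PF}.

At $N=\infty$ every flavor moves in the same self-consistent Hamiltonian,
\begin{equation}
H=h-\mu+\mathrm{diag}(Un),\qquad n_x=f(H)_{xx},
\label{hartree}
\end{equation}
where $f$ is the Fermi function. These Hartree equations have a unique solution, smooth in $\mu$, because $\phi=Un$ maximizes the strictly concave function
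\[
\Omega(\phi)=-T\,\Tr\ln\big(1+e^{-(h-\mu+\phi)/T}\big)-\tfrac12\phi\cdot U^{-1}\phi .
\]
This convex structure is standard~\cite{cll}. To see that Eq.~(\ref{hartree}) is exact in the limit, write $\mathcal H-\mu\sum_x\hat n_x$ as the sum of $N$ copies of $H$, the constant $-\frac N2 n\cdot Un$, and
\[
W=\frac1{2N}(\hat n-Nn)\cdot U(\hat n-Nn)\ge0 .
\]
The Bogoliubov inequalities give $\langle W\rangle\le\Omega_N-N\max\Omega\le\langle W\rangle_0$, where $\Omega_N$ is the exact grand potential. The last average is taken over independent flavors and does not depend on $N$. Hence $\Omega_N/N\to\max\Omega$, and the mean square of $\hat n_x/N-n_x$ is $O(1/N)$. The interaction enters the equation of motion of $c_{xa}$ only through $U\hat n/N$, so any fixed number of flavors propagate freely with $H$. We take $N\to\infty$ first. All bounds below are uniform in $L$, provided that $L\ge8$ and $L^2\ge U_0/T$.

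The density of states and the conductance are the first two even moments of the diffusion propagator. With $G(\omega)=(i\omega-H)^{-1}$, and $|x-y|$ the distance on the torus, they are
\begin{equation}
\nu(\omega)=\frac{\omega}{\pi V}\sum_{x,y}|G_{xy}(\omega)|^2,\qquad
g(\omega)=\frac{\omega^2}{V}\sum_{x,y}|x-y|^2|G_{xy}(\omega)|^2 .
\end{equation}
In the diffusive regime the Fourier transform of $|G_{xy}|^2$ is $2\pi z\nu_0/[(D/z)q^2+2\omega]$, where $\nu_0$ is the bare density of states. Thus $\nu=z\nu_0$ and $g=2\pi\nu_0D=1/2\pi t$ are the parameters of the scaling theory. In general, $\nu(\omega)$ is the density of states at the Fermi level with levels broadened by $\omega$. For $L\to\infty$, $g(\omega)$ is the Kubo-Greenwood conductance per flavor, in units of $e^2/h$, with the same broadening~\cite{tk}. At temperature $T$ we use the Matsubara frequencies $\omega_m=\pi T(2m+1)$ and define
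\begin{equation}
\nu=\nu(\pi T),\qquad \bar g=\frac8{\pi^2}\sum_{m\ge0}\frac{g(\omega_m)}{(2m+1)^2}.
\end{equation}
The weights in $\bar g$ add up to one. The compressibility is $\kappa=\partial\bar n/\partial\mu$, where $\bar n$ is the mean density per flavor. A weak Zeeman field leaves the Hartree potential unchanged to first order, so the zero-field spin susceptibility is $\chi=V^{-1}\Tr a(H)$, with $a=-f'$.

The first result is that, at every $\mu$ and $T$,
\begin{equation}
U_0\kappa^2\le 2000\,\Lambda^2\,\nu\,(\bar g+T\kappa),\qquad \Lambda=10+2\ln(\nu/\kappa).
\label{main1}
\end{equation}
For fixed $\kappa$ and $T\to0$, this says that $t$ is at most of order $z\ln^2z$. The second result concerns any interval $I$ of chemical potentials, across which $\bar n$ rises by $\Delta n$. Let $\kappa_I=\Delta n/|I|$ and $g_I$ be the averages of $\kappa$ and $\bar g$ over $I$, and let $\chi_I$ be the maximum of $\chi$. Then
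\begin{equation}
\chi_I\ge c\,\min\left\{\frac{\Delta n}{T},\ \left(\frac{U_0\kappa_I^{5/2}}{g_I+T\kappa_I}\right)^{2/3}\right\}.
\label{main2}
\end{equation}
Here and below $c$ and $C$ denote positive numerical constants that are independent of the model.

Both inequalities start from a variational formula for $\kappa$. Let $\psi_\alpha$ and $\varepsilon_\alpha$ be the eigenvectors and eigenvalues of $H$. The polarization operator is the real symmetric matrix $\Pi_{xy}=-T\sum_\omega G_{xy}G_{yx}$, summed over Matsubara frequencies of both signs. For a real potential $v$ it defines the positive form
\begin{equation}
Q(v)=v\cdot\Pi v=\sum_{\alpha,\beta}K(\varepsilon_\alpha,\varepsilon_\beta)|v_{\alpha\beta}|^2,\qquad
K(\varepsilon,\varepsilon')=\frac{f(\varepsilon)-f(\varepsilon')}{\varepsilon'-\varepsilon}.
\end{equation}
Put $\kappa_x=\partial n_x/\partial\mu$ and $u=-\partial H/\partial\mu$. Differentiating Eq.~(\ref{hartree}) gives $\kappa_x=(\Pi u)_x$ and $u=1-U\Pi u$. This is the stationarity condition for
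\begin{equation}
\kappa V=\min_v\big[Q(v)+(1-v)\cdot U^{-1}(1-v)\big],
\label{var}
\end{equation}
and the value at $v=u$ is indeed $\sum_x(\Pi u)_x$. The two terms at the minimum are nonnegative, and $Q(1)=\chi V$. Therefore
\begin{equation}
Q(u)\le\kappa V,\qquad U_0\sum_x\kappa_x^2\le\kappa V,\qquad \kappa\le\chi .
\label{basic}
\end{equation}
In particular $\kappa\le1/U_0$.

The form $Q$ is controlled by the conductance. Since $\sum_y\Pi_{xy}=a(H)_{xx}$, we have
\[
Q(v)=\Tr[v^2a(H)]-\tfrac12\sum_{x,y}\Pi_{xy}(v_x-v_y)^2 .
\]
Suppose that $|v_x-v_y|\le\pi|x-y|/2R$. From $T\sum_\omega g(\omega)/\omega^2=\bar g/4T$ we get
\begin{equation}
T\sum_\omega\sum_{x,y}|G_{xy}|^2(v_x-v_y)^2\le\frac{\pi^2V\bar g}{16TR^2}.
\label{grad}
\end{equation}
Using $2|G_{xy}G_{yx}|\le|G_{xy}|^2+|G_{yx}|^2$, it follows that
\begin{equation}
Q(v)\le\Tr[v^2a(H)]+\frac{\pi^2V\bar g}{32TR^2}.
\label{Qbound}
\end{equation}

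We next construct a trial potential $v$ that vanishes near the thermally active levels and is close to one elsewhere. We use a partition of unity, as in the localization formula for Schr\"odinger operators~\cite{cfks}. Take $0<R\le L/2$. For each point $b$ of the continuous torus, let $S_b$ be the open square of side $2R$ centered at $b$. Define
\[
k_b(x)=\frac1R\cos\frac{\pi(x_1-b_1)}{2R}\cos\frac{\pi(x_2-b_2)}{2R}
\]
on $S_b$, and $k_b=0$ outside it. Then
\begin{equation}
\int k_b(x)^2d^2b=1,\quad \int[k_b(x)-k_b(y)]^2d^2b\le\frac{\pi^2|x-y|^2}{4R^2},\quad \sum_xk_b(x)^2\le\Big(1+\frac1R\Big)^2 .
\label{partition}
\end{equation}
The second relation follows from $\int(e\cdot\nabla k_b)^2d^2b=(\pi/2R)^2$ for a unit vector $e$. The third holds because the sum of a unimodal function over the integers is at most its integral plus its maximum.

From now on $G$ without an argument means $G(\pi T)$. Fix a number $\lambda>0$, and divide the centers $b$ into good and bad ones so that for every good center
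\begin{equation}
\|G\xi\|\le\frac{\|\xi\|}{2\lambda T}\quad\text{for all $\xi$ supported in $S_b$}.
\label{good}
\end{equation}
Set $v_x=\big(\int_{\rm good}k_b(x)^2d^2b\big)^{1/2}$. Then $0\le v\le1$, and the triangle inequality gives $|v_x-v_y|\le\pi|x-y|/2R$. If the bad centers occupy an area $\mathcal A$, then
\begin{equation}
\sum_x(1-v_x)^2\le\sum_x(1-v_x^2)\le(1+1/R)^2\mathcal A .
\label{cost}
\end{equation}

Low-lying levels have little weight where $v$ is nonzero. Let $r_\alpha=|i\pi T-\varepsilon_\alpha|$. We have
\[
[G,k_b]\psi_\alpha=Gk_b\psi_\alpha-\frac{k_b\psi_\alpha}{i\pi T-\varepsilon_\alpha}.
\]
For good $b$ and $r_\alpha\le\lambda T$, Eq.~(\ref{good}) therefore implies $\|k_b\psi_\alpha\|\le2r_\alpha\|[G,k_b]\psi_\alpha\|$. In addition, $\cosh^2(y/2)\ge1+y^2/\pi^2$ gives
\begin{equation}
a(\varepsilon_\alpha)\,r_\alpha^2\le\pi^2T/4 .
\label{ar}
\end{equation}
We sum over $\alpha$, integrate over $b$, and use Eq.~(\ref{partition}) and $g(\pi T)\le\pi^2\bar g/8$. The result is
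\begin{equation}
\sum_{r_\alpha\le\lambda T}a(\varepsilon_\alpha)\|v\psi_\alpha\|^2
\le\pi^2T\int d^2b\sum_{x,y}|G_{xy}|^2[k_b(x)-k_b(y)]^2
\le\frac{\pi^4V\bar g}{32TR^2}.
\label{leak}
\end{equation}

We can now prove Eq.~(\ref{main1}). Note that $\sum_\alpha r_\alpha^{-2}=\Tr G^\dagger G=\nu V/T$. Eqs.~(\ref{basic}) and (\ref{ar}) then give $\kappa\le\chi\le\pi^2\nu/4$, so that $\Lambda>8$. Take $\lambda=\Lambda$, and call $b$ good when $\sum_{x\in S_b}(G^\dagger G)_{xx}\le(2\Lambda T)^{-2}$. This implies Eq.~(\ref{good}). Each site belongs to $S_b$ for a set of centers of area $4R^2$, and hence
\[
\mathcal A\le16\Lambda^2R^2T\nu V .
\]
A level with $r_\alpha=yT>\Lambda T$ has $a(\varepsilon_\alpha)r_\alpha^2\le Ty^2e^{\pi-y}\le T\Lambda^2e^{\pi-\Lambda}$. Since $\Lambda^2e^{-\Lambda/2}\le16/e^2$, all such levels together contribute at most
\[
\Lambda^2e^{\pi-\Lambda}\nu V\le16e^{\pi-7}\kappa V<\kappa V/2
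\]
to $\Tr[v^2a(H)]$. Inserting Eqs.~(\ref{Qbound}), (\ref{cost}) and (\ref{leak}) in Eq.~(\ref{var}), we obtain
\begin{equation}
\frac\kappa2\le\frac{3.4\,\bar g}{TR^2}+\frac{16\Lambda^2(R+1)^2T\nu}{U_0}.
\label{twoterms}
\end{equation}
Define $A>0$ by $A^2=U_0\kappa/(64\Lambda^2T\nu)$. If $A\le1$, Eq.~(\ref{main1}) holds already. Otherwise take $R=A-1$, which is allowed because $A^2<U_0/4T\le L^2/4$. The last term in Eq.~(\ref{twoterms}) is then $\kappa/4$, and so $R^2\le13.6\,\bar g/T\kappa$. Thus $A^2\le2R^2+2\le27.2\,\bar g/T\kappa+2$, which implies Eq.~(\ref{main1}). The logarithm cannot be dropped. For decoupled sites with on-site repulsion $U_0$ and levels at $T\ln(U_0/T)$, the two sides of Eq.~(\ref{main1}) are of the same order as $T\to0$.

The susceptibility needs a further argument, because levels far out in the tail of the Fermi function contribute to $\nu$ much more than to $\chi$. We show that they carry little charge over a range of $\mu$ much wider than $T$. Let
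\[
\delta_0=C_0T\chi_I/\kappa_I,\qquad R^2=1+C_1g_I/T\kappa_I ,
\]
with numerical constants $C_0,C_1\ge1$ to be chosen. If $|I|<\delta_0$, then $\chi_I>\Delta n/C_0T$ and Eq.~(\ref{main2}) holds. If $R>L/4$, then $g_I\ge cU_0\kappa_I$, and Eq.~(\ref{main2}) follows from $\chi_I\ge\kappa_I$. In the remaining case we divide $I$ into equal windows $J$, of length $\delta$ between $\delta_0$ and $2\delta_0$, and use one trial potential throughout each window.

Let $\tilde k_b$ be the function $k_b$ with $R$ replaced by $2R$, so that $\tilde k_b\ge1/4R$ on $S_b$. Put $\rho_b(\mu)=T\,\Tr[\tilde k_b^2a(H)]$. Call $b$ good if $R^2\rho_b\le c_0$ throughout $J$. Let $P$ project on the levels with $|\varepsilon_\alpha|\le16T$. For a unit vector $\xi$ supported in a good square,
\[
\|P\xi\|^2\le\sum_{x\in S_b}P_{xx}\le64\cosh^2(8)\,c_0,\qquad
\|G\xi\|^2\le\frac{\|P\xi\|^2}{\pi^2T^2}+\frac1{(16T)^2}.
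\]
For a small numerical $c_0$, Eq.~(\ref{good}) therefore holds with $\lambda=4$ throughout $J$. Eq.~(\ref{leak}) then covers all levels with $|\varepsilon_\alpha|\le T$.

To bound the bad area we need the rate of change of $\rho_b$. At fixed $\mu$, let $w_x=\int\mathrm{sgn}(\partial_\mu\rho_b)\,\tilde k_b(x)^2d^2b$. Then $|w_x|\le1$, and $|w_x-w_y|\le\pi|x-y|/2R$ by Eq.~(\ref{partition}) and the Schwarz inequality. Because $T|a'|\le a$, the divided differences of $Ta$ are bounded in modulus by $K$. With Eqs.~(\ref{basic}) and (\ref{Qbound}), this gives
\[
\int|\partial_\mu\rho_b|\,d^2b=T\,\Tr[w\,\partial_\mu a(H)]\le\sqrt{Q(w)Q(u)}\le V\sqrt{\kappa\,(\chi+\bar g/TR^2)} .
\]
Also $\int\rho_b\,d^2b=T\chi V$. The maximum of $\rho_b$ on $J$ is at most its initial value plus its total variation. Eq.~(\ref{cost}) thus yields
\begin{equation}
p_J\equiv\frac1V\sum_x(1-v_x)^2\le CR^2\Big[T\chi_I+\int_J\sqrt{\kappa\,(\chi+\bar g/TR^2)}\,d\mu\Big].
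\label{pJ}
\end{equation}

Now write $f=f_1+f_2$. Here $f_1$ is a smooth decreasing step, equal to one below $-T$ and to zero above $T$, with $|f_1'|\le1/T$. Then $|f_1'|\le Ca$ and $|f_2|\le CTa$. The charge added across $J$ has three parts,
\begin{equation}
V\Delta_J\bar n=\sum_x(1-v_x)\Delta_Jn_x+\Delta_J\Tr[vf_2(H)]+\Delta_J\Tr[vf_1(H)] .
\label{three}
\end{equation}
By Eq.~(\ref{basic}), the first is at most $V\sqrt{p_J/U_0}\int_J\sqrt\kappa\,d\mu$. The second is at most $CT\chi_IV$.

For the third part, let $K_1$ and $Q_1$ be defined like $K$ and $Q$, with $f_1$ in place of $f$. Since $0\le K_1\le CK$,
\[
|\partial_\mu\Tr[vf_1(H)]|\le C\sqrt{Q_1(v)\,Q(u)} .
\]
In $Q_1(v)$, the pairs with at least one energy in $[-T,T]$ have $K_1\le1/T$, and their sum is bounded by a constant times Eq.~(\ref{leak}). Other pairs contribute only if their energies have opposite signs. In that case
\[
K_1=\frac1{|\varepsilon-\varepsilon'|}\le CT\sum_\omega\Big|\frac1{i\omega-\varepsilon}-\frac1{i\omega-\varepsilon'}\Big|^2 .
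\]
To check this, let $E\ge T$ be the smaller of $|\varepsilon|$ and $|\varepsilon'|$. There are at least $2E/3T$ frequencies with $|\omega|\le\pi E$, and each contributes at least $(1+\pi^2)^{-2}E^{-2}$. These pairs are therefore bounded by $CT\sum_\omega\Tr[G(\omega),v]^\dagger[G(\omega),v]$, to which Eq.~(\ref{grad}) applies. Altogether $Q_1(v)\le CV\bar g/TR^2$.

We add Eq.~(\ref{three}) over the windows and use the Schwarz inequality. With $p$ the average of $p_J$, this gives
\[
\kappa_I\le\sqrt{p\,\kappa_I/U_0}+C\kappa_I\big(C_0^{-1}+C_1^{-1/2}\big).
\]
The constant $C$ here does not depend on $C_0$ or $C_1$. We choose these so that the last term is at most $\kappa_I/2$, and obtain $U_0\kappa_I\le4p$. Since $g_I/TR^2\le\kappa_I\le\chi_I$, the average of Eq.~(\ref{pJ}) is
\[
p\le CR^2\big(T\chi_I+\delta\sqrt{\kappa_I\chi_I}\big)\le CR^2T\chi_I^{3/2}\kappa_I^{-1/2}.
\]
Hence $U_0\kappa_I^{5/2}\le C\chi_I^{3/2}(g_I+T\kappa_I)$, which completes the proof of Eq.~(\ref{main2}).

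We now turn to the consequences for the MIT. By an insulating phase we mean a fixed interval of densities, inside $0<\bar n<1$, on which $\bar g\to0$ uniformly as $T\to0$. An Anderson insulator with a finite density of states and a finite localization length has $\bar g$ of order $T\ln(1/T)$, and so is included. No assumption about the compressibility is needed. The corresponding range of chemical potentials, $\Delta\mu=\int d\bar n/\kappa$, is bounded as $T\to0$~\cite{notemu}. Thus $\kappa_I$ stays away from zero, and the densities at which $\kappa<\kappa_0$ have total measure at most $\kappa_0\Delta\mu$.

Eq.~(\ref{main1}) then shows that, for any fixed $\nu_1$, the fraction of the insulating densities with $\nu\le\nu_1$ tends to zero with $T$. Eq.~(\ref{main2}) shows that the maximum of $\chi$ diverges on every subinterval of the insulating phase. The same holds for $S/T$, because the entropy per site and flavor obeys $S\ge T\chi$. Consequently $z$, $\chi$ and $S/T$ cannot remain bounded in any neighborhood of a transition to an insulator. This establishes, without a loop expansion, that an MIT at $N=\infty$ must be accompanied by thermodynamic anomalies of the kind predicted in Ref.~\cite{PF}. It also shows that the insulator proposed there, with $t\to\infty$ at finite $z$, does not occur in this limit.

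More can be said for nearest-neighbor hopping of unit modulus, bounded disorder and a summable interaction. Then $|H_{xx}|\le B$ with a constant $B$. Take the element $(y,x)$ of $(i\pi T-H)G=1$, with $y$ a neighbor of $x$. The Schwarz inequality gives
\[
|G_{xx}|^2\le(M-1)\sum_{x'\ne x}|G_{x'x}|^2,\qquad M=4+B^2+\pi^2T^2 .
\]
It follows that $\bar g\ge8T\nu/M$. Combining this with Eq.~(\ref{main1}) and $\kappa\le\pi^2\nu/4$, we find
\begin{equation}
\bar g\ge\frac{\kappa\sqrt{U_0T}}{12\Lambda M},\qquad \Lambda\le10+2\ln\frac1{\pi^2T\kappa}.
\label{sqrtT}
\end{equation}
At finite compressibility the resistance $1/\bar g$ can thus grow no faster than $T^{-1/2}\ln(1/T)$, however strong the disorder. If $\bar g\sim T^s$ and $z\sim T^{-\zeta}$, the exponents satisfy
\begin{equation}
s\le\min(\zeta,\,1-\zeta).
\end{equation}
A localized phase, in which the mean square spread $g(\omega)/\pi\omega\nu(\omega)$ is bounded and $\nu(\omega)\sim\omega^{-\zeta}$, has $s=1-\zeta$. It must have $\zeta\ge1/2$, and is then more singular than the two-loop QCP. The divergence does not signal magnetic order: under the same assumptions the spontaneous polarization vanishes at every disorder strength~\cite{notemag}.

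Our inequalities do not fix the behavior exactly at a QCP with finite conductance, and their constants are too crude to test the values of $t_c$ and $\zeta$. Eq.~(\ref{basic}) does suggest that $z$ diverges there as well. Average $\kappa_x$ over nested blocks of side $2^j$. The mean square changes from one block size to the next must add up to at most $\kappa/U_0$. At a fixed point with short-range interactions and finite $z$, scale invariance would make all these changes equal, up to the thermal length. If they are nonzero, as mesoscopic fluctuations at finite conductance generally are, the sum would diverge as $T\to0$. This argument rests on the two assumptions just stated and is not a proof.

In summary, for infinitely many valleys a diverging resistance forces the density of states and the spin susceptibility to diverge, for any disorder and any repulsion of the form considered. The divergence is therefore not an artifact of the two-loop approximation, and it is not confined to the critical point. Two questions remain open. We have not shown that an insulating phase, or the QCP, exists at $N=\infty$. We have also taken $N\to\infty$ before $T\to0$, so the bounds do not determine the ground state for a finite number of valleys.

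\begin{thebibliography}{99}
\bibitem{notemu} We assume that $\bar h=V^{-1}\Tr|h|$ is bounded, as it is for the usual models of disorder. The Hartree free energy per site and flavor, $F(\bar n)$, is convex. It is at least $-\bar h-T\ln2$. Using $\bar n$ times the identity as a trial density matrix shows that it is at most $\bar h+U_0/2$. Hence $\mu=F'(\bar n)$ is bounded on any closed interval inside $(0,1)$, uniformly in $L$ and as $T\to0$.
\end{thebibliography}

\end{document}
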